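\documentclass[review]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{The Directed Oberwolfach Problem for Complete Symmetric Equipartite Digraphs with Uniform Cycle Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The directed equipartite Oberwolfach problem with uniform cycle sizes asks for a factorization of the complete symmetric digraph with $n$ parts of size $m$ into directed cycles of length $t$. In this paper the problem is solved completely: for $m\geq 2$, the obvious necessary conditions are sufficient. This settles all the cases left open by Franceti\'c and \v{S}ajna. It also removes the last possible exceptions from the theorem of Bennett, Wei and Zhu on resolvable Mendelsohn triple systems with equal sized holes.
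\end{abstract}

\begin{keyword}
Directed Oberwolfach Problem \sep Equipartite digraphs \sep Resolvable decompositions \sep Cycle decompositions \sep Mendelsohn triple systems
\end{keyword}

\end{frontmatter}

\section{Introduction}

For a graph $G$, the symmetric digraph $G^*$ is obtained by replacing each edge with two opposite arcs. We write $\vec C_t$ for the directed cycle of length $t\geq 2$. A {\em $\vec C_t$-factor} of a digraph $D$ is a spanning subdigraph whose components are copies of $\vec C_t$, and a {\em $\vec C_t$-factorization} of $D$ is a partition of its arcs into such factors. The complete equipartite graph with $n\geq 2$ parts of size $m$ is denoted by $K_{m:n}$.

The {\em Oberwolfach Problem}, posed by Ringel in 1967, concerns seating a group of people at round tables on several evenings so that any two are neighbours exactly once. In its {\em equipartite} version the guests form $n$ delegations of size $m$, and only members of different delegations may be neighbours. In its {\em directed} version each guest must sit exactly once to the right of each permitted neighbour. Here we consider the two versions together, with all tables of size $t$. In other words, we ask when $K^*_{m:n}$ has a $\vec C_t$-factorization. Counting vertices, and noting that $K_{m:2}$ is bipartite, gives the following conditions.

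\begin{lem}\label{necessary}
If $K^*_{m:n}$ has a $\vec C_t$-factorization, then
\begin{itemize}
\item[1)] $t\mid mn$,
\item[2)] $t$ is even if $n=2$.
\end{itemize}
\end{lem}

The undirected problem for uniform tables was solved for complete graphs in \cite{alspach,hoffman}, and for complete equipartite graphs of even degree by Liu \cite{liu}. The directed problem with $m=1$ was studied by many authors, beginning with Bermond, Germa and Sotteau \cite{bermond} and Tillson \cite{tillson}, and was finished by Lacaze-Masmonteil in 2024.

\begin{thm}\textbf{\emph{\cite{lacaze}}}\label{complete}
$K_n^*$ has a $\vec C_t$-factorization if and only if $t\mid n$ and $(n,t)\notin\{(4,4),(6,3),(6,6)\}$.
\end{thm}

For tables of different sizes, see \cite{burgess} and the survey \cite{survey}. Keevash and Staden \cite{keevash} solved the directed problem for large quasirandom digraphs, but $K^*_{m:n}$ is not quasirandom when $n$ is fixed.

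The first general result for $m\geq 2$ concerns directed triangles. Bennett, Wei and Zhu obtained it in 1997 in the language of resolvable Mendelsohn triple systems with holes.

\begin{thm}\textbf{\emph{\cite{bennett}}}\label{bwz}
If $m\geq 2$, $n\geq 3$ and $3\mid mn$, then $K^*_{m:n}$ has a $\vec C_3$-factorization, except possibly when $n=6$ and $m$ has no prime divisor less than $17$.
\end{thm}

In 2023 Franceti\'c and \v{S}ajna took up the problem for all cycle lengths. As far as we know, their theorem is the strongest to date.

\begin{thm}\textbf{\emph{\cite{francetic}}}\label{fs}
Let $m,n,t\geq 2$ and $g=\gcd(n,t)$. The conditions of Lemma \ref{necessary} are sufficient in each of the following cases:
\begin{itemize}
\item[(i)] $m(n-1)$ is even;
\item[(ii)] $g\notin\{1,3\}$;
\item[(iii)] $g=1$, and $4\mid n$ or $6\mid n$;
\item[(iv)] $g=3$, and if $n=6$ then $m$ has a prime divisor at most $37$.
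\end{itemize}
\end{thm}

What remains has $m$ odd and $n$ even, so that $K_{m:n}$ has odd degree and the undirected results cannot simply be doubled. It includes all odd lengths $t\geq 5$ that are coprime to $3n$, for every $n\geq 10$ with $n\equiv \pm2\pmod{12}$, and also infinitely many cases with six parts. We settle all of these.

\begin{thm}\label{main}
Let $m\geq 1$ and $n,t\geq 2$. Then $K^*_{m:n}$ has a $\vec C_t$-factorization if and only if $t\mid mn$, $t$ is even when $n=2$, and
\[
(m,n,t)\notin\{(1,4,4),(1,6,3),(1,6,6)\}.
\]
\end{thm}

Our approach comes from the work of Odaba\c{s}{\i} and \"Ozkan \cite{odabasi} on the Hamilton-Waterloo Problem. They write the host graph as a union of blown-up factors and treat these one at a time. When a piece has no factorization of the required kind, they make it exchange edges with another piece through a $1$-factor. In our problem the troublesome piece is a blown-up $1$-factor, which is bipartite and has no odd cycles. We let it exchange arcs with pieces that do have odd cycles. In Section \ref{sec7} all the $1$-factors of $K_n$ do so at once, and in Section \ref{sec5} one $1$-factor is joined to one cycle factor. For triangles, in Section \ref{sec3}, the part that is exchanged is a spanning union of icosahedra.

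\section{Preliminary Results}

The digraph $D[m]$ is obtained from $D$ by replacing each vertex with $m$ copies, and each arc $uv$ with all $m^2$ arcs from a copy of $u$ to a copy of $v$. Thus $K^*_{m:n}=K_n^*[m]$ and $K^*_{a:n}[m]=K^*_{am:n}$.

We identify a permutation $\pi$ with the digraph whose arcs are the pairs $(v,\pi(v))$, and we multiply permutations from right to left. A {\em $1$-factorization} of $K_n^*$ is then a family of $n-1$ permutations that partition its arcs. For even $n$, a $1$-factorization of $K_n$ is such a family consisting of involutions.

The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{blowup}
Let $l\geq 2$, let $m$ be odd and let $s\mid m$. Then $\vec C_l[m]$ has a $\vec C_{ls}$-factorization. Hence, if $D$ has a $\vec C_l$-factorization, then $D[m]$ has a $\vec C_{ls}$-factorization.
\end{lem}

\begin{proof}
Choose units $c_0,\dots,c_{l-1}$ of $\Z_m$ with sum $0$, using pairs $1,-1$ and, if $l$ is odd, one triple $1,1,-2$. Put $e_0=m/s$ and $e_i=0$ for $i\neq 0$. For $j\in\Z_m$, let $F_j$ be the factor on $\Z_l\times\Z_m$ with arcs
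\[
(i,x)\to(i+1,\;x+c_ij+e_i).
\]
These $m$ factors partition the arcs of $\vec C_l[m]$. In each of them, $l$ consecutive steps add $m/s$ to the second coordinate, so every cycle has length $ls$.
\end{proof}

\begin{lem}\label{triples}
Let $n\neq 2,6$, and let $V$ be a set of size $n$. There are permutations $\alpha_i,\beta_i,\gamma_i$ of $V$, for $0\leq i\leq n-1$, such that
\begin{itemize}
\item[(i)] $\gamma_i\beta_i\alpha_i$ is the identity for every $i$;
\item[(ii)] each of the families $\{\alpha_i\}$, $\{\beta_i\}$, $\{\gamma_i\}$ partitions $V\times V$;
\item[(iii)] $\alpha_0$, $\beta_0$ and $\gamma_0$ are the identity.
\end{itemize}
In particular, for $1\leq i\leq n-1$ they form three $1$-factorizations of $K_n^*$.
\end{lem}

\begin{proof}
By \cite{bose} there are orthogonal Latin squares $L$ and $L'$ of order $n$. Let the symbols of $L'$ be $0,\dots,n-1$, and let $R_i$ be the set of triples $(u,v,L(u,v))$ with $L'(u,v)=i$. Each element occurs once in each coordinate of $R_i$. Rename the columns and the symbols of $L$ so that $R_0=\{(v,v,v):v\in V\}$. For $(u,v,w)\in R_i$, set $\alpha_i(u)=v$, $\beta_i(v)=w$ and $\gamma_i(w)=u$.
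\end{proof}

An {\em R$^*$-sequencing} of $\Z_m$ is a cyclic ordering $a_0,a_1,\dots,a_{m-2}$ of the nonzero elements such that the $m-1$ differences $a_{j+1}-a_j$ are distinct and $a_0+a_2=a_1$. For example, $1,3,2,6,4,5$ is an R$^*$-sequencing of $\Z_7$. The following result is due to Friedlander, Gordon and Miller; see also \cite{kreher}.

\begin{thm}\textbf{\emph{\cite{friedlander}}}\label{rstar}
For every odd $m\geq 7$, the group $\Z_m$ has an R$^*$-sequencing.
\end{thm}

We also need a result of Alspach, Schellenberg, Stinson and Wagner.

\begin{thm}\textbf{\emph{\cite{alspach}}}\label{threefive}
For every odd $q\geq 3$ other than $7$ and $11$, the graph $K_q$ has a $2$-factorization in which each cycle has length $3$ or $5$.
\end{thm}

\section{When $t$ is at least seven}\label{sec7}

Take $V\times\Z_m$ as the vertex set of $K^*_{m:n}$, where $|V|=n$. We call $V\times\{x\}$ a {\em layer}, and we say that the arc $(u,x)\to(v,y)$ has {\em difference} $y-x$.

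A factor that moves from layer to layer along an R$^*$-sequencing uses every nonzero difference, but it misses layer $0$ and the difference $0$. A single switch inside a blown-up $1$-factor supplies both. Three steps are taken from other factors, and this allows the cycles to have odd length.

\begin{lem}\label{switch}
Let $n$ be even and let $m\geq 7$ be odd. Suppose that $K_n^*$ has $1$-factorizations $\{\alpha_i\}$, $\{\beta_i\}$ and $\{\gamma_i\}$, $1\leq i\leq n-1$, such that every cycle of every permutation $\gamma_i\beta_i\alpha_i$ has length $g$. Then $K^*_{m:n}$ has a $\vec C_{gm}$-factorization.
\end{lem}

\begin{proof}
Let $M_1,\dots,M_{n-1}$ be a $1$-factorization of $K_n$, regarded as involutions of $V$. Let $a_0,\dots,a_{m-2}$ be an R$^*$-sequencing of $\Z_m$, and put $a_{m-1}=a_0$ and $d_j=a_{j+1}-a_j$. Since $a_0+a_2=a_1$, we have
\begin{equation}\label{star}
d_0=a_2\quad\mbox{and}\quad d_1=-a_0.
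\end{equation}

For each $i$ we define a subdigraph $F_i$. For every edge $\{u,v\}$ of $M_i$, with its ends named in either order, $F_i$ contains the two paths
\begin{align*}
&(u,a_0)\to(v,a_1)\to(u,a_1)\to(v,a_2),\\
&(v,a_0)\to(u,0)\to(v,0)\to(u,a_2).
\end{align*}
For $2\leq j\leq m-2$ and every $w\in V$, it also contains the arc
\[
(w,a_j)\to(\pi_{i,j}(w),a_{j+1}),
\]
where $\pi_{i,2}=\alpha_i$, $\pi_{i,3}=\beta_i$, $\pi_{i,4}=\gamma_i$, and $\pi_{i,j}=M_i$ for $5\leq j\leq m-2$.

The interior vertices of the paths cover layers $a_1$ and $0$ exactly once, so every vertex has one arc in and one arc out. Starting from $(w,a_0)$, we reach $(M_i(w),a_2)$ in three steps. We then apply $\alpha_i$, $\beta_i$ and $\gamma_i$, followed by $m-6$ copies of $M_i$. As $m-6$ is odd, we first return to layer $a_0$ after $m$ steps, at the vertex
\[
(M_i\gamma_i\beta_i\alpha_iM_i(w),\,a_0).
\]
Every cycle of $F_i$ meets layer $a_0$, and $M_i\gamma_i\beta_i\alpha_iM_i$ is conjugate to $\gamma_i\beta_i\alpha_i$. Hence $F_i$ is a $\vec C_{gm}$-factor.

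Now consider the differences. The first path has differences $d_0$ and $d_1$ from part $u$ to part $v$, and difference $0$ from $v$ to $u$. By (\ref{star}), the second path has differences $d_1$ and $d_0$ from $v$ to $u$, and difference $0$ from $u$ to $v$. So, as $i$ varies, each of $0,d_0,d_1$ occurs once on each ordered pair of distinct parts. The same is true of $d_j$ for $j\geq 2$, because $\{\pi_{i,j}:1\leq i\leq n-1\}$ is a $1$-factorization of $K_n^*$.

The elements $0,d_0,\dots,d_{m-2}$ are all the elements of $\Z_m$. Therefore the translates of the $F_i$ under $\Z_m$ form the required factorization.
\end{proof}

\begin{thm}\label{large}
Let $m\geq 7$ be odd.
\begin{itemize}
\item[(i)] If $n\geq 4$ is even and $n\neq 6$, then $K^*_{m:n}$ has a $\vec C_m$-factorization.
\item[(ii)] $K^*_{m:6}$ has a $\vec C_{3m}$-factorization.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Lemmas \ref{triples} and \ref{switch}, with $g=1$. For (ii), let $V=\Z_5\cup\{\infty\}$ and
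\[
\alpha=(\infty\;0)(1\;2\;4\;3),\quad \beta=(\infty\;1)(0\;4\;2\;3),\quad \gamma=(\infty\;2)(0\;1\;4\;3).
\]
In each of these permutations the $4$-cycle contains every nonzero difference of $\Z_5$ once. So the five translates of each form a $1$-factorization of $K_6^*$. Since
\[
\gamma\beta\alpha=(\infty\;3\;2)(0\;4\;1),
\]
Lemma \ref{switch} applies with $g=3$.
\end{proof}

\section{When $t$ is five}\label{sec5}

Lemma \ref{switch} does not extend to $m=5$, since $\Z_5$ has no R$^*$-sequencing. Instead we join one $1$-factor of $K_n$ to one blown-up cycle factor.

Call a digraph $D$ {\em good} if $D[5]$ has a $\vec C_5$-factorization. A digraph that decomposes into good spanning subdigraphs is good. A regular digraph whose components are good is also good, because all components then yield the same number of factors.

\begin{lem}\label{goodlist}
The digraphs $\vec C_5$, $K_3^*$, $K_4^*$, $K_6^*$, $K_3^*[2]$ and $C_5^*[2]$ are good.
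\end{lem}

\begin{proof}
Lemma \ref{blowup} covers $\vec C_5$. Theorem \ref{fs}(i) covers $K_3^*$ and $K_3^*[2]$, and Theorem \ref{fs}(iii) covers $K_4^*$ and $K_6^*$.

The digraph $C_5^*[2][5]$ decomposes into two spanning copies of $\vec C_5[10]$. Take the permutations of Lemma \ref{triples} with $n=10$. For each $i$, apply $\alpha_i,\alpha_i^{-1},\alpha_i,\beta_i,\gamma_i$ on the five consecutive steps of $\vec C_5[10]$. This gives a $\vec C_5$-factorization.
\end{proof}

Let $H$ be the digraph obtained from $C_5^*[2]$ by joining the two copies of each vertex of $C_5$ in both directions.

\begin{lem}\label{Hgood}
$H$ is good.
\end{lem}

\begin{proof}
Denote the vertices of $H[5]$ by $A_{ix}$ and $B_{ix}$ with $i,x\in\Z_5$, where $i$ is the position on the $5$-cycle. An arc is determined up to translation by the letters of its tail and head and by its difference in $\Z_5\times\Z_5$. Arcs between different letters have the differences $\{0,1,-1\}\times\Z_5$, and arcs between equal letters have the differences $\{1,-1\}\times\Z_5$. Consider the following four pairs of directed cycles:
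\[
\begin{array}{ll}
(A_{01},B_{04},A_{02},B_{01},A_{13}), & (B_{03},A_{44},B_{00},A_{00},B_{12});\\
(A_{03},B_{03},A_{41},B_{04},A_{14}), & (B_{00},A_{42},B_{01},A_{40},B_{42});\\
(A_{03},B_{44},A_{41},B_{30},A_{44}), & (B_{01},A_{02},B_{12},A_{20},B_{13});\\
(A_{00},B_{40},A_{01},B_{02},A_{42}), & (A_{03},A_{14},B_{01},B_{43},B_{04}).
\end{array}
\]
In each pair, each letter occurs once with each second subscript. So developing a pair in the first subscript gives a $\vec C_5$-factor, and developing these factors in the second subscript gives $20$ factors in all.

Reading the cycles row by row, we obtain the following differences.
\[
\begin{array}{ll}
A\to B: & 03,\,04,\,11,\,12,\,00,\,13,\,14,\,02,\,41,\,44,\,10,\,43,\,40,\,01,\,42\\
B\to A: & 03,\,12,\,41,\,00,\,43,\,10,\,42,\,44,\,02,\,14,\,01,\,13,\,11,\,40,\,04\\
A\to A: & 43,\,44,\,14,\,13,\,11\\
B\to B: & 41,\,13,\,43,\,42,\,11
\end{array}
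\]
Thus the $20$ factors are arc-disjoint and contain all arcs between different letters. Five differences remain for each letter. Each has order $5$, so its arcs form a $\vec C_5$-factor on the vertices with that letter. Pairing those for $A$ with those for $B$ gives the last five factors.
\end{proof}

The two exceptions in Theorem \ref{threefive} need separate constructions.

\begin{lem}\label{fourteen}
$K_{14}^*$ is good.
\end{lem}

\begin{proof}
Take the vertices $x_j,y_j$ for $j\in\Z_5$, together with $\infty_1,\dots,\infty_4$. Let $D$ consist of copies of $K_3^*$ on
\[
\{\infty_1,x_0,y_0\},\quad\{\infty_2,x_3,y_1\},\quad\{\infty_3,x_4,y_3\},
\]
and of the two directed cycles
\[
(\infty_4,x_1,y_2,y_4,x_2),\quad(\infty_4,y_2,x_1,x_2,y_4).
\]
These two cycles have the same vertex set. So $D$ is spanning, has degree $2$, and is good by Lemma \ref{goodlist}.

The five translates of $D$ under $\Z_5$ are arc-disjoint. They cover every arc between an $x$ and a $y$, every arc with exactly one infinite end, and the arcs $x_j\to x_{j+1}$ and $y_j\to y_{j+2}$. The remaining digraph has degree $3$. One of its components is $K_4^*$, and each of the other two is a union of three directed $5$-cycles on five vertices. Hence it is good as well.
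\end{proof}

\begin{lem}\label{twentytwo}
$K_{22}^*$ is good.
\end{lem}

\begin{proof}
Represent $K^*_{5:7}$ on $\Z_7\times\Z_5$, with parts $\{i\}\times\Z_5$, and consider the directed cycles
\[
((1,0),(3,0),(2,1),(4,3),(5,2)),\quad((6,4),(4,4),(1,2),(6,1),(5,3)).
\]
Their differences are
\[
(2,0),(6,1),(2,2),(1,4),(3,3)\quad\mbox{and}\quad(5,0),(4,3),(5,4),(6,2),(1,1).
\]
Among the ten vertices, and also among the ten differences, each second coordinate occurs twice: once with a first coordinate in $\{1,2,4\}$ and once with one in $\{3,5,6\}$. Multiply the first coordinates by $1$, $2$ and $4$. The six resulting cycles partition $(\Z_7\setminus\{0\})\times\Z_5$, and they contain each element of this set once as a difference.

Their translates decompose $K^*_{5:7}$ into $35$ sets of disjoint $5$-cycles. Each set covers all parts but one, and each part is missed five times. By Lemma \ref{blowup} we obtain a similar decomposition of $K^*_{15:7}$, in which each part is missed $15$ times.

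Now split each part of $K^*_{15:7}$ into three parts of size $5$, and add one new part $P$ of size $5$. Each old part together with $P$ carries a copy of $K^*_{5:4}$, which has a factorization into $15$ $\vec C_5$-factors by Lemma \ref{goodlist}. Pairing these with the $15$ sets that miss the old part gives a $\vec C_5$-factorization of $K^*_{5:22}$.
\end{proof}

\begin{thm}\label{five}
If $n\equiv 2\pmod 4$ and $n\geq 6$, then $K^*_{5:n}$ has a $\vec C_5$-factorization.
\end{thm}

\begin{proof}
Write $n=2q$. By Lemmas \ref{fourteen} and \ref{twentytwo} we may assume $q\neq 7,11$. Let $G_1,\dots,G_{(q-1)/2}$ be a $2$-factorization of $K_q$ as in Theorem \ref{threefive}. Then $K_n^*$ is the union of the digraphs $G_i^*[2]$ and $I^*$, where the $1$-factor $I$ joins the two copies of each vertex.

The digraph $G_1^*[2]\cup I^*$ has degree $5$, and its components are copies of $K_6^*$ and $H$. For $i\geq 2$, the digraph $G_i^*[2]$ has degree $4$, and its components are copies of $K_3^*[2]$ and $C_5^*[2]$. All of these are good by Lemmas \ref{goodlist} and \ref{Hgood}, so $K_n^*$ is good.
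\end{proof}

\section{When $t$ is three}\label{sec3}

By Theorem \ref{bwz} only $n=6$ is in question. Although $K_6^*$ has no $\vec C_3$-factorization, the icosahedron, which is a double cover of $K_6$, does have one when its edges are doubled. We split $K_{2:6}$ into two icosahedra. One of them is factorized by itself, and the edges of the other are given to six new vertices.

\begin{lem}\label{icosahedron}
Let $T$ contain one vertex from each part of $K^*_{3:6}$. The arcs that do not have both ends in $T$ can be partitioned into ten $\vec C_3$-factors of $K^*_{3:6}$ and five $\vec C_3$-factors of $K^*_{3:6}-T$.
\end{lem}

\begin{proof}
Let the parts be $\{v^+,v^-,v^0\}$ for $v\in\Z_5\cup\{\infty\}$, and let $T$ consist of the vertices $v^0$. The graph $K_{3:6}-T$ is the edge-disjoint union of the graphs $X$ and $Y$ with the following edges, where $i\in\Z_5$:
\[
\begin{array}{llll}
X: & \infty^\pm i^\pm, & i^\pm(i+1)^\pm, & i^\pm(i+2)^\mp;\\
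Y: & \infty^\pm i^\mp, & i^\pm(i+1)^\mp, & i^\pm(i+2)^\pm.
\end{array}
\]
The group $\Z_5$ acts by translation, fixing $\infty$ and the superscripts.

The arcs of $X^*$ form twelve orbits. The directed triangles
\[
(\infty^+,0^+,1^+),\quad(3^+,2^+,0^-),\quad(1^-,2^-,4^+),\quad(\infty^-,4^-,3^-)
\]
partition the vertices of $X$ and contain one arc from each orbit. Their translates give the five factors of $K^*_{3:6}-T$.

The triangles
\[
\begin{array}{lll}
\{\infty^0,2^+,3^-\}, & \{0^0,3^+,2^-\}, & \{4^0,\infty^-,0^+\},\\
\{1^0,\infty^+,0^-\}, & \{2^0,1^+,4^+\}, & \{3^0,1^-,4^-\}
\end{array}
\]
partition all $18$ vertices. They contain one edge from each of the six edge orbits of $Y$. They also contain one edge from each of the twelve orbits of edges with exactly one end in $T$, namely the orbits of
\[
\infty^0\,0^\pm,\qquad 0^0\,\infty^\pm,\qquad 0^0\,d^\pm\quad(1\leq d\leq 4).
\]
The five translates of this triangle factor, each taken in both orientations, give the other ten factors.
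\end{proof}

The next construction is modelled on Wilson's construction for orthogonal Latin squares \cite{wilson}. Recall that a transversal design TD$(8,u)$ has eight disjoint groups of size $u$, and blocks that meet each group once, such that two points of different groups lie in exactly one block. It exists for every prime power $u\geq 7$.

\begin{lem}\label{recursion}
Let $u\geq 7$ be a prime power and let $1\leq w\leq u$. If $K^*_{w:6}$ has a $\vec C_3$-factorization, then so does $K^*_{(2u+w):6}$.
\end{lem}

\begin{proof}
Take a TD$(8,u)$ with groups $G_1,\dots,G_8$, and a set $W\subseteq G_7$ of size $w$. For $1\leq v\leq 6$, let the $v$th part consist of two {\em old} vertices for each point of $G_v$ and one {\em new} vertex $(v,z)$ for each $z\in W$.

Each block $B$ determines twelve old vertices. If $B$ misses $W$, place on them a $\vec C_3$-factorization of $K^*_{2:6}$, which exists by Theorem \ref{bwz}. Call its ten factors {\em large}. If $B$ contains $z\in W$, add the set $T=\{(v,z):1\leq v\leq 6\}$ and apply Lemma \ref{icosahedron}. Call the ten factors that cover $T$ {\em large} and the other five {\em small}. In this way each arc with at least one old end is used exactly once.

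For $y\in G_8$, the blocks through $y$ partition $G_1\cup\dots\cup G_7$. So their large factors combine into ten $\vec C_3$-factors of the whole digraph.

For $z\in W$, the blocks through $z$ partition $G_1\cup\dots\cup G_6$. So their small factors combine into five $\vec C_3$-factors on the old vertices. As $z$ varies we obtain $5w$ of these, and we pair them with the $5w$ factors of $K^*_{w:6}$ on the new vertices.
\end{proof}

\begin{thm}\label{three}
For every $m\geq 2$, the digraph $K^*_{m:6}$ has a $\vec C_3$-factorization.
\end{thm}

\begin{proof}
We use induction on $m$. By Theorem \ref{bwz} we may assume that $m$ is odd and $m\geq 17$. By Lemma \ref{recursion}, it is enough to find a prime power $u\geq 7$ with
\[
2u+3\leq m\leq 3u,
\]
since then $w=m-2u$ satisfies $3\leq w\leq u$. The values $u=7,9,13,19,27$ cover all odd $m$ from $17$ to $81$. For larger $m$, we use Nagura's theorem \cite{nagura} that there is a prime between $x$ and $6x/5$ whenever $x\geq 25$. It gives a prime $u$ with $m/3\leq u\leq 2m/5$, and this $u$ is suitable.
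\end{proof}

\section{Proof of Main Result and Conclusion}

We can now assemble the three preceding sections.

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from Lemma \ref{necessary} and Theorem \ref{complete}. For sufficiency, Theorems \ref{complete} and \ref{fs}(i) allow us to assume that $m\geq 3$ is odd and $n$ is even. Put $g=\gcd(n,t)$ and $s=t/g$. Since $t\mid mn$ and $\gcd(s,n/g)=1$, we have $s\mid m$.

\noindent\textbf{Case 1:} $g\geq 2$ and $(n,g)\neq(6,3)$.

If $(n,g)$ is $(4,4)$ or $(6,6)$, apply Theorem \ref{fs}(ii). Otherwise $K_n^*$ has a $\vec C_g$-factorization by Theorem \ref{complete}, and Lemma \ref{blowup} gives a $\vec C_t$-factorization of $K^*_{m:n}$.

\noindent\textbf{Case 2:} $(n,g)=(6,3)$.

If $s=1$, apply Theorem \ref{three}. Otherwise let $p$ be a prime divisor of $s$. Then $K^*_{p:6}$ has a $\vec C_{3p}$-factorization, by Theorem \ref{fs}(iv) if $p\leq 5$ and by Theorem \ref{large}(ii) if $p\geq 7$. Since $s/p$ divides the odd number $m/p$, Lemma \ref{blowup} gives a $\vec C_{3s}$-factorization of $K^*_{p:6}[m/p]=K^*_{m:6}$.

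\noindent\textbf{Case 3:} $g=1$.

Here $t\mid m$, so $t$ is odd and $n\geq 4$. If $n=6$, apply Theorem \ref{fs}(iii). Otherwise let $p$ be a prime divisor of $t$. Then $K^*_{p:n}$ has a $\vec C_p$-factorization:
\begin{itemize}
\item for $p=3$, by Theorem \ref{bwz};
\item for $p=5$, by Theorem \ref{fs}(iii) if $4\mid n$, and by Theorem \ref{five} if not;
\item for $p\geq 7$, by Theorem \ref{large}(i).
\end{itemize}
Since $t/p$ divides $m/p$, Lemma \ref{blowup} completes the proof.
\end{proof}

Thus the three exceptions for complete symmetric digraphs are the only ones, and none of them persists when the parts have more than one vertex. The corresponding problem with tables of different sizes is not addressed here.

In the terminology of \cite{bennett}, a $\vec C_3$-factorization of $K^*_{m:n}$ is a resolvable Mendelsohn triple system with $n$ holes of size $m$. The case $t=3$ of Theorem \ref{main} therefore completes the spectrum of these designs.

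\begin{thm}
A resolvable Mendelsohn triple system with $n\geq 2$ holes of size $m$ exists if and only if $n\geq 3$, $3\mid mn$ and $(m,n)\neq(1,6)$.
\end{thm}

\end{document}
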